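\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ccf{\chi_{\mathrm{CF}}}
\newcommand\wcf{w\chi_{\mathrm{CF}}}
\newcommand\dom{\operatorname{dom}}
\newcommand\MA{\mathrm{MA}}

\begin{document}

\title{Conflict Free Colorings with\\ Bounded Intersections\footnote{
   2020 Mathematics Subject Classification: Primary 03E05, Secondary
   03E35, 03E50, 05C15. Key Words and Phrases: Conflict free coloring,
   almost disjoint family, generalized continuum hypothesis, Martin's axiom.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of the points of a family of sets is \emph{conflict free}
if on each set some color occurs exactly once. For
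$2\le d<\omega\le\kappa\le\lambda$, let $\ccf(\lambda,\kappa,d)$ be
the least number of colors that suffices for all families of
$\lambda$ sets of size $\kappa$ with pairwise intersections of size
less than $d$. We prove that GCH implies
$$\ccf(\kappa^{+m},\kappa,d)=\left\lfloor\frac{(m+1)(d-1)+1}{2}\right\rfloor+2$$
for all $m<\omega$, and that a partial coloring needs exactly one
color less. This confirms a conjecture of Hajnal, Juh\'asz, Soukup and
Szentmikl\'ossy. We also show that $\ccf(\omega_1,\omega,d)=d+1$ in
ZFC, whereas ZFC does not decide the value of
$\ccf(\omega_m,\omega,d)$ for any $m\ge2$.
\end{abstract}

\section{Introduction}

Our terminology is that of \cite{hjss}. A family $\mathcal A$ of sets
is \emph{$d$-almost disjoint} if any two of its members have fewer
than $d$ common points. It is a \emph{$(\lambda,\kappa,d)$-system} if
in addition it has $\lambda$ members, all of size $\kappa$. A function
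$f:\bigcup\mathcal A\to\rho$ is a \emph{conflict free coloring} of
$\mathcal A$ if for every $A\in\mathcal A$ there is an $i<\rho$ with
$|A\cap f^{-1}(i)|=1$. A partial function with the same property is a
\emph{weak} conflict free coloring. The least cardinals $\rho$ for
which these exist are denoted by $\ccf(\mathcal A)$ and
$\wcf(\mathcal A)$, and their suprema over all
$(\lambda,\kappa,d)$-systems by $\ccf(\lambda,\kappa,d)$ and
$\wcf(\lambda,\kappa,d)$. Both are nondecreasing in $\lambda$. Giving
a new color to all uncolored points shows that
\begin{equation}\label{trivial}
\wcf(\lambda,\kappa,d)\le\ccf(\lambda,\kappa,d)\le\wcf(\lambda,\kappa,d)+1.
\end{equation}

Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy studied these numbers in
\cite{hjss}, building on the work of Erd\H os and Hajnal \cite{eh} on
transversals. To state their results, put
$$w(m,d)=\left\lfloor\frac{(m+1)(d-1)+1}{2}\right\rfloor+1,$$
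and let $\beth_0(\kappa)=\kappa$ and
$\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$.

\begin{theorem}\label{known}
\emph{(Hajnal, Juh\'asz, Soukup, Szentmikl\'ossy)}
Let $\kappa$ be an infinite cardinal, $m<\omega$ and $2\le d<\omega$.
\begin{itemize}
\item[$(1)$] $\ccf(\lambda,\kappa,d)\le\omega$ for all $\lambda\ge\kappa$.
\item[$(2)$] $\wcf(\kappa^{+m},\kappa,d)\le w(m,d)$.
\item[$(3)$] If $d=2$ or $d$ is odd, then
$\wcf(\beth_m(\kappa),\kappa,d)\ge w(m,d)$.
\end{itemize}
\end{theorem}

For $\kappa=\omega$, a short proof of the resulting upper bound on
$\ccf$, using trees of elementary submodels, appears in \cite{ss}.
The authors of \cite{hjss} describe the computation of $\ccf$ itself
as a very hard problem, and they conjecture that GCH implies
\begin{equation}\label{conjecture}
\ccf(\lambda,\kappa,d)=\wcf(\lambda,\kappa,d)+1.
\end{equation}
They verify this for $d=2$ when $\lambda\le\kappa^+$ and when
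$(\lambda,\kappa)=(\omega_3,\omega)$, but leave open even the
consistency of $\ccf(\omega_2,\omega,2)=4$.

Here we prove the conjecture. We show in ZFC that
$\ccf(\beth_m(\kappa),\kappa,d)>w(m,d)$, which under GCH determines
both sides of (\ref{conjecture}) and which also removes the
restriction on $d$ from $(3)$ (see Theorem \ref{main}). We then look
at the role of GCH. It is not needed when $\lambda$ is the successor
of a regular $\kappa$ (see Theorem \ref{successor}), but under
Martin's axiom the values stop growing there, as long as $\lambda$
stays below the continuum (see Theorem \ref{martin}). In particular,
$\ccf(\omega_2,\omega,2)$ is $4$ under GCH and $3$ under
$\MA(\omega_2)$. The last section answers two questions from
\cite{hjss} about families of finite sets, one of which goes back to
Erd\H os, Galvin and Hajnal \cite{egh}.

\section{Labeled systems}

Throughout this section and the next, $\kappa$ is an infinite
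cardinal, $2\le d<\omega$ and $k=d-1$. A \emph{system} is a family of
sets of size $\kappa$, any two of which share at most $k$ points. The
letter $c$ stands for a positive integer and also for the set of
colors $\{0,\dots,c-1\}$.

Our plan is to construct first a system of size $\kappa$ that cannot
be colored if each of its sets is charged with some colors in advance.
Afterwards we replace these charges by actual points, at the cost of
enlarging the system. Colors assigned in advance are also used in
\cite[Sections 5--7]{hjss}; the following version will be convenient
for us.

\begin{definition}\label{labels}
A {\rm label} over $c$ is a function $\ell:c\to\omega$, and its
{\rm weight} is $\sum_{i<c}\ell(i)$. A {\rm labeled system} over $c$
is a system $\mathcal A$ together with a label $\ell_A$ for each
$A\in\mathcal A$. A coloring $f:\bigcup\mathcal A\to c$ is {\rm good}
if for every $A\in\mathcal A$ there is an $i<c$ such that
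$$\ell_A(i)+|A\cap f^{-1}(i)|=1.$$
For $r<\omega$ and $\lambda\ge\kappa$, we write $P(c,r,\lambda)$ if
some labeled system over $c$, with at most $\lambda$ members and all
labels of weight at most $r$, has no good coloring.
\end{definition}

Thus $P(c,0,\lambda)$ says that $\ccf(\lambda,\kappa,d)>c$. A single
set with the zero label shows that $P(1,r,\lambda)$ is always true.

The difference between total and partial colorings comes from the next
finite lemma. Under a total coloring every long row has a frequent
color, and a color occurring at most once in the row cannot be that
one.

\begin{lemma}\label{finite}
For each $c\ge2$ there are $N<\omega$, a family $H$ of four-element
subsets of $(c\times c)\times N$ and a function $p:H\to[c]^2$ such
that:
\begin{itemize}
\item[$a)$] Each $e\in H$ has at most one point in each row
$\{s\}\times N$, and distinct members of $H$ share at most one point.
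\item[$b)$] Suppose that $g:(c\times c)\times N\to c$ and that, for
all $a,t<c$, the color $a$ occurs at most once on
$\{(a,t)\}\times N$. Then there is an $e\in H$ on which both colors of
$p(e)$ occur twice.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=96c^{18}$ and $L=8c^{14}N$. A \emph{task} is a tuple
$(Y_1,\dots,Y_4,q)$, where $q\in[c]^2$ and the $Y_j$ are subsets of
four different rows, each of size at least $N/c$. A \emph{candidate}
is a pair $(e,q)$, where $q\in[c]^2$ and $e$ consists of four points
in different rows. It \emph{solves} a task if they have the same $q$
and $e$ meets every $Y_j$. There are at most $c^{10}16^N$ tasks and at
most $c^{10}N^4$ candidates.

We choose candidates one at a time, calling $(e,q)$ \emph{available}
if $e$ shares at most one point with each set chosen so far. While
fewer than $L$ choices have been made, the chosen sets contain at most
$6L$ pairs of points. Hence each task is solved by at least
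$$(N/c)^4-6LN^2=N^4/(2c^4)$$
available candidates. By averaging, we can choose an available
candidate that solves at least a fraction $1/(2c^{14})$ of the tasks
still unsolved. Since
$$c^{10}16^N\left(1-\frac1{2c^{14}}\right)^L\le c^{10}16^N\exp(-4N)<1,$$
all tasks are solved after at most $L$ steps. The chosen candidates
$(e,p(e))$ define $H$ and $p$, and $a)$ holds.

Let $g$ be as in $b)$. For $s\in c\times c$, let $b_s$ be a most
frequent color on $\{s\}\times N$. It occurs there at least $N/c>1$
times, so $b_{(a,t)}\ne a$ for all $a$ and $t$. There are more rows
than colors, so some color $a$ equals $b_s$ for two different $s$.
The $c$ values $b_{(a,t)}$ with $t<c$ lie in $c\setminus\{a\}$, so
some color $b\ne a$ also equals $b_s$ for two different $s$. The
corresponding color classes in these four rows, together with
$\{a,b\}$, form a task. A member of $H$ that solves it is as required.
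\end{proof}

\begin{lemma}\label{linear}
For each $c\ge2$ there is a $2$-almost disjoint labeled system
$\mathcal L$ over $c$, of size $\kappa$, which has no good coloring
and whose labels take values in $\{0,2\}$ and have weight $2c-4$.
\end{lemma}

\begin{proof}
For $q\in[c]^2$ let $\ell^q$ be the label that is $0$ on $q$ and $2$
elsewhere. On a set with this label, a good coloring has to use one of
the colors of $q$ exactly once.

A \emph{$q$-group} is the following family. Take three disjoint sets
of size $\kappa$, and for any two points $x,y$ from different ones add
a set consisting of $x$, $y$ and $\kappa$ new points. Give every
member the label $\ell^q$. This family is $2$-almost disjoint and has
size $\kappa$. Under a good coloring, some $b\in q$ occurs exactly
once on two of the three initial sets, say at $x$ and at $y$. The set
added for $x,y$ then has $b$ at least twice, so it has the other color
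of $q$ exactly once. Therefore \emph{each} color of $q$ occurs exactly
once on some member of the group.

Take groups $\mathcal G_s$, for $s\in c\times c$, on pairwise disjoint
sets of points, where $\mathcal G_{(a,t)}$ is a $q$-group for some $q$
containing $a$. Let $N$, $H$ and $p$ be given by Lemma \ref{finite}.
For each $E\in\prod_s\mathcal G_s$ and each $s$ choose an $N$-element
set $F_{E,s}\subseteq E(s)$, so that all these sets are pairwise
disjoint. This can be done by a recursion of length $\kappa$, since
fewer than $\kappa$ points have been used at any step. For each $E$,
identify $F_{E,s}$ with the row $\{s\}\times N$, and let $e_E$ be the
resulting copy of $e\in H$. Let $B_{E,e}$ consist of $e_E$ and
$\kappa$ new points, and give it the label $\ell^{p(e)}$.

Let $\mathcal L$ consist of the members of the groups and all the sets
$B_{E,e}$. Each $B_{E,e}$ has at most one point in each
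$\bigcup\mathcal G_s$. Two of these sets are disjoint if they come
from different $E$'s, and share at most one point otherwise. So
$\mathcal L$ is $2$-almost disjoint.

Suppose that $\mathcal L$ has a good coloring. Choose $E$ so that $a$
occurs exactly once on $E(a,t)$ for all $a,t<c$. By Lemma
\ref{finite}, there is an $e\in H$ such that both colors of $p(e)$
occur twice on $e_E$. Then the coloring fails on $B_{E,e}$.
\end{proof}

To replace labels by points we need a supply of points of every color.
An example with one color less provides it.

\begin{remark}\label{supply}
If $c\ge2$ and $P(c-1,r,\lambda)$ holds, then there is a labeled
system $\mathcal R$ over $c$, with
$|\mathcal R|=|\bigcup\mathcal R|=\lambda$ and labels of weight at
most $r$, such that every good coloring of $\mathcal R$ takes every
color $\lambda$ times.
\end{remark}

Indeed, for each $i<c$ take $\lambda$ copies of a witness for
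$P(c-1,r,\lambda)$, rename its colors as $c\setminus\{i\}$, and let
its labels vanish at $i$. Make all the copies disjoint. A good
coloring must use $i$ on each of the copies made for $i$.

\begin{lemma}\label{base}
If $r<\omega$ and $2c\le r+k+3$, then $P(c,r,\kappa)$ holds.
\end{lemma}

\begin{proof}
We use induction on $c$, so assume that $c\ge2$ and that
$P(c-1,r,\kappa)$ holds. Take $\mathcal R$ from Remark \ref{supply}
and $\mathcal L$ from Lemma \ref{linear}. Since $2c-4\le(k-1)+r$, the
label of each $A\in\mathcal L$ can be written as $\ell'_A+\ell''_A$,
where $\ell'_A$ has weight at most $k-1$ and $\ell''_A$ has weight at
most $r$.

For each injection $u:c\times2\to\bigcup\mathcal R$, make a copy
$\{A_u:A\in\mathcal L\}$ of $\mathcal L$ on new points. Add to
$\mathcal R$ all the sets
$$A_u\cup\{u(i,j):i<c,\ j<\ell'_A(i)\},$$
with labels $\ell''_A$. Two added sets with the same $u$ share at most
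$1+(k-1)$ points. An added set shares at most $k-1$ points with a
member of $\mathcal R$ or with a set added for another $u$. So we have
a labeled system of size $\kappa$.

If $f$ were a good coloring of it, there would be a $u$ with
$f(u(i,j))=i$ for all $i$ and $j$. The points adjoined to $A_u$ would
then contribute exactly $\ell'_A$, so $f$ would induce a good coloring
of $\mathcal L$.
\end{proof}

The next lemma is a stepping-up argument of the kind used in
\cite{eh} and \cite[Section 6]{hjss}. The supply is allowed to be as
large as the system being built, and this is what lets us assume that
all colors occur in it.

\begin{lemma}\label{step}
If $c\ge2$ and both $P(c,r+k,\lambda)$ and $P(c-1,r,2^\lambda)$ hold,
then so does $P(c,r,2^\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ witness $P(c,r+k,\lambda)$, and write its labels as
$\ell'_A+\ell''_A$, with weights at most $k$ and $r$ respectively.
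Take $\mathcal R$ of size $2^\lambda$ from Remark \ref{supply}. For
each injection $u:\mathcal A\times c\times k\to\bigcup\mathcal R$,
make a copy $\{A_u:A\in\mathcal A\}$ of $\mathcal A$ on new points.
Add to $\mathcal R$ all the sets
$$A_u\cup\{u(A,i,j):i<c,\ j<\ell'_A(i)\},$$
with labels $\ell''_A$. The resulting family has size
$(2^\lambda)^\lambda=2^\lambda$. For a fixed $u$, different sets
receive disjoint sets of points, so their intersections do not grow.
Any other intersection involving an added set lies within its at most
$k$ adjoined points. Hence we have a labeled system.

A good coloring $f$ would take each color $2^\lambda$ times on
$\bigcup\mathcal R$, so there would be a $u$ with $f(u(A,i,j))=i$ for
all $A$, $i$ and $j$. On the copy made for this $u$, $f$ would induce
a good coloring of $\mathcal A$.
\end{proof}

We can now prove the conjecture.

\begin{theorem}\label{main}
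For every $m<\omega$ we have $\ccf(\beth_m(\kappa),\kappa,d)>w(m,d)$.
Consequently, if $\beth_m(\kappa)=\kappa^{+m}$, then
$$\wcf(\kappa^{+m},\kappa,d)=w(m,d)\quad\mbox{and}\quad
\ccf(\kappa^{+m},\kappa,d)=w(m,d)+1.$$
Under GCH, equation $(\ref{conjecture})$ holds for all
$\lambda\ge\kappa$.
\end{theorem}

\begin{proof}
We claim that $P(c,r,\beth_m(\kappa))$ holds whenever $r<\omega$ and
$$2c\le r+(m+1)k+3.$$
The proof is by induction on $m$ and, for fixed $m$, on $c$. The case
$m=0$ is Lemma \ref{base}, and the case $c=1$ is trivial. If $m\ge1$
and $c\ge2$, the inductive hypotheses give
$P(c,r+k,\beth_{m-1}(\kappa))$ and $P(c-1,r,\beth_m(\kappa))$, so
Lemma \ref{step} applies.

Taking $r=0$ and $c=w(m,d)$ proves the first assertion. If
$\beth_m(\kappa)=\kappa^{+m}$, then (\ref{trivial}) and Theorem
\ref{known}(2) give
$$w(m,d)+1\le\ccf(\kappa^{+m},\kappa,d)
\le\wcf(\kappa^{+m},\kappa,d)+1\le w(m,d)+1.$$
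Finally, assume GCH and let $\lambda\ge\kappa^{+\omega}$. Since
$w(m,d)$ tends to infinity with $m$, Theorem \ref{known}(1) shows that
both sides of (\ref{conjecture}) are the cardinal $\aleph_0$.
\end{proof}

\section{Dropping the continuum hypothesis}

In Lemma \ref{step} we made a copy for every possible choice of
points, which costs a power set. For $m=1$ it turns out to be enough
to guess a finite amount of information. We do this with
Todor\v{c}evi\'c's theorem \cite{tod}: if $\kappa$ is regular, then
there is a function $h:[\kappa^+]^2\to\kappa$ which maps $[X]^2$ onto
$\kappa$ for every $X\subseteq\kappa^+$ of size $\kappa^+$.

Such a function has the following further property.
\begin{itemize}
\item[$(*)$] If $|X|=\kappa^+$ and $\xi<\kappa$, then for all but at
most $\kappa$ many $\beta\in X$ there are infinitely many
$\alpha\in X\cap\beta$ with $h(\alpha,\beta)=\xi$.
\end{itemize}
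To see this, consider the graph of pairs of value $\xi$ on the
exceptional $\beta$'s. Each vertex has finitely many smaller
neighbors, so the graph is countably chromatic. If it had $\kappa^+$
vertices, it would have an independent set of size $\kappa^+$,
contrary to the choice of $h$.

The sets $\{\alpha,\beta\}\times u$ in the next proof are borrowed
from the treatment of finite sets in \cite[Theorem 3.1]{hjss}.

\begin{theorem}\label{successor}
If $\kappa$ is regular, then $\wcf(\kappa^+,\kappa,d)=d$ and
$\ccf(\kappa^+,\kappa,d)=d+1$.
\end{theorem}

\begin{proof}
Put $c=d=k+1$. Since $w(1,d)=d$, by (\ref{trivial}) and Theorem
\ref{known}(2) it is enough to find a system of size at most
$\kappa^+$ with no conflict free coloring in $c$ colors.

Take $N$, $H$ and $p$ from Lemma \ref{finite}. Let
$I=(c+1)\times\kappa\times\kappa$, and call the first coordinate of an
element of $I$ its \emph{level}. For $\beta<\kappa^+$, \emph{column}
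$\beta$ is the set $\{\beta\}\times I$, whose points inherit their
levels from $I$. Fix injections $\pi_\beta:\beta\to\kappa$ and
pairwise disjoint $N$-element sets $D_\zeta\subseteq\kappa$ for
$\zeta<\kappa$. We use two kinds of \emph{codes}:
\begin{itemize}
\item[$i$)] pairs $(n,u)$, where $n\le c$ and $u\subseteq I$ has at
most $k$ elements, all of level less than $n$;
\item[$ii$)] pairs $(v,\varphi)$ of injections $v:H\times c\to I$ and
$\varphi:c\times c\to\kappa$, where all values of $v$ have level less
than $c$.
\end{itemize}
There are $\kappa$ codes, so we may regard them as the values of $h$.

Let $\alpha<\beta<\kappa^+$. If $h(\alpha,\beta)=(n,u)$ is of the
first kind, we put into our family the set
$$A_{\alpha\beta}=(\{\alpha,\beta\}\times u)\cup
\{(\beta,n,\pi_\beta(\alpha),\eta):\eta<\kappa\},$$
and we call the second term its \emph{tail}. The tails are pairwise
disjoint. If $h(\alpha,\beta)=(v,\varphi)$ is of the second kind,
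identify each row $\{s\}\times N$ with
$$\{(\beta,c,\varphi(s),\eta):\eta\in D_{\pi_\beta(\alpha)}\},$$
and let $e_{\alpha\beta}$ be the resulting copy of $e\in H$. For each
$e\in H$ we put into our family a set $B_{\alpha\beta e}$ consisting
of
$$e_{\alpha\beta}\cup
\big(\{\alpha,\beta\}\times\{v(e,i):i\in c\setminus p(e)\}\big)$$
and $\kappa$ new points, which belong to no column and to no other
member.

Let us check that this family is a system. Two sets coming from the
same pair $\alpha<\beta$ share at most one point, because $v$ is
injective. For sets coming from different pairs the intersection lies
in a single column, and there are three cases.
\begin{itemize}
\item Both are of the first kind, with tails at levels $n\ge n'$. The
tail at level $n$ misses the other set, so there are at most $k$
common points.
\item Both are of the second kind. They share no point of level $c$,
as the $D_\zeta$ are disjoint. This leaves at most $c-2=k-1$ common
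points.
\item There is one of each kind. Again they share at most $k-1$ points
of level less than $c$. They share at most one point of level $c$,
since $e_{\alpha\beta}$ meets any tail at most once.
\end{itemize}

Suppose that $f$ is a conflict free coloring in $c$ colors. By
induction on $n\le c$ we find $X_n\subseteq\kappa^+$ of size
$\kappa^+$ and $C_n\in[c]^n$ such that, for $\beta\in X_n$, every
color of $C_n$ occurs infinitely often below level $n$ in column
$\beta$. Start with $X_0=\kappa^+$ and $C_0=\emptyset$. Given $n<c$,
shrink $X_n$, keeping its size, so that for a single $n$-element set
$u\subseteq I$ of points of level less than $n$, $f$ maps
$\{\beta\}\times u$ onto $C_n$ for all $\beta\in X_n$. If
$\alpha<\beta$ are in $X_n$ and $h(\alpha,\beta)=(n,u)$, then every
color of $C_n$ occurs at least twice on $A_{\alpha\beta}$. So the tail
of this set has a point with a color outside $C_n$. By $(*)$, for
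$\kappa^+$ many $\beta\in X_n$ one and the same color outside $C_n$
occurs infinitely often at level $n$ of column $\beta$. This gives
$X_{n+1}$ and $C_{n+1}$.

Since $C_c=c$, there are a set $Y\subseteq X_c$ of size $\kappa^+$ and
an injection $v$ as in $ii$) such that
$$f(\beta,v(e,i))=i\quad\mbox{for all }\beta\in Y,\ e\in H,\ i<c.$$
Fix $e_0\in H$, and for $a<c$ let $u_a=\{v(e_0,i):i\ne a\}$. If
$\alpha<\beta$ are in $Y$ and $h(\alpha,\beta)=(c,u_a)$, then every
color other than $a$ occurs at least twice on $A_{\alpha\beta}$. Hence
$a$ occurs exactly once on it. Applying $(*)$ to the codes $(c,u_a)$,
we obtain for $\kappa^+$ many $\beta\in Y$ an injection
$\varphi:c\times c\to\kappa$ such that, for all $a,t<c$, the color $a$
occurs at most once on
$$\{(\beta,c,\varphi(a,t),\eta):\eta<\kappa\}.$$
A single $\varphi$ works for all $\beta$ in some $Z\subseteq Y$ of
size $\kappa^+$.

Choose $\alpha<\beta$ in $Z$ with $h(\alpha,\beta)=(v,\varphi)$. By
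Lemma \ref{finite}, for some $e\in H$ both colors of $p(e)$ occur
twice on $e_{\alpha\beta}$. Every other color $i$ occurs at
$(\alpha,v(e,i))$ and at $(\beta,v(e,i))$. So no color occurs exactly
once on $B_{\alpha\beta e}$, a contradiction.
\end{proof}

Next we show that larger families need not require more colors. The
following lemma, proved by the usual closure method (see \cite{eh} and
\cite{hjss}), reduces the problem to countable sets. As usual,
elementary submodels are taken in $H(\theta)$ for a sufficiently large
regular $\theta$.

\begin{lemma}\label{trace}
For every system $\mathcal A$ there is a set
$T\subseteq\bigcup\mathcal A$ such that $|A\cap T|=\omega$ for all
$A\in\mathcal A$.
\end{lemma}

\begin{proof}
We may assume that $\kappa>\omega$, and we use induction on
$\mu=|\mathcal A|$. If $\mu\le\kappa$, list $\mathcal A$ as
$\langle A_\xi:\xi<\nu\rangle$, where $\nu\le\kappa$ and each member
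appears exactly $\omega$ times. At step $\xi$ choose a new point
$x_\xi\in A_\xi$ outside every other member that already contains $d$
chosen points. This is possible because there are fewer than $\kappa$
such members and each meets $A_\xi$ in a finite set. Every $A$
receives $\omega$ points at its own steps and at most $d$ at the other
steps, so $T=\{x_\xi:\xi<\nu\}$ works.

If $\mu>\kappa$, take a continuous increasing chain
$\langle M_\alpha:\alpha<\mu\rangle$ covering $\mathcal A$, where
$M_0=\emptyset$ and the other terms are elementary submodels of size
less than $\mu$ that include $\kappa\cup\{\kappa,\mathcal A\}$. A
member of $\mathcal A$ that belongs to $M_\alpha$ is a subset of
$M_\alpha$. Any other member has at most $k$ points in $M_\alpha$,
since it is definable from $\mathcal A$ and any $d$ of its points.
Apply the inductive hypothesis to the system
$$\{A\setminus M_\alpha:A\in\mathcal A\cap(M_{\alpha+1}\setminus M_\alpha)\}$$
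to get $T_\alpha\subseteq M_{\alpha+1}\setminus M_\alpha$, and let
$T=\bigcup_{\alpha<\mu}T_\alpha$.
\end{proof}

The forcing below is an adaptation to infinite sets of the one in
\cite[Theorem 2.2]{hjss}, which in turn extends
\cite[Theorem 5.6]{egh}.

\begin{theorem}\label{martin}
If $\kappa\le\lambda$ and $\MA(\lambda)$ holds, then
$$\wcf(\lambda,\kappa,d)\le d\quad\mbox{and}\quad
\ccf(\lambda,\kappa,d)\le d+1.$$
Both are equalities if $\kappa$ is regular and $\kappa<\lambda$.
\end{theorem}

\begin{proof}
By (\ref{trivial}) and Theorem \ref{successor}, only the first
inequality needs proof. A weak conflict free coloring of the traces
$A\cap T$ is also one of the original family. So by Lemma \ref{trace}
we may assume that $\mathcal A$ is a $(\lambda,\omega,d)$-system.

A \emph{condition} is a pair $(g,\mathcal C)$, where $g$ is a finite
partial function from $\bigcup\mathcal A$ to $d$,
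$\mathcal C\subseteq\mathcal A$ is finite, and:
\begin{itemize}
\item[$a)$] on each $A\in\mathcal C$, $g$ takes some color exactly
once;
\item[$b)$] $|A\cap\dom g|\le2k$ for each
$A\in\mathcal A\setminus\mathcal C$.
\end{itemize}
We let $(g',\mathcal C')$ extend $(g,\mathcal C)$ if $g'\supseteq g$,
$\mathcal C'\supseteq\mathcal C$ and $\dom g'\setminus\dom g$ is
disjoint from $\bigcup\mathcal C$. To a condition we associate the
family
$$\mathcal H=\mathcal C\cup\{A\in\mathcal A:|A\cap\dom g|>k\},$$
which is finite by almost disjointness.

For each $A\in\mathcal A$, the conditions with $A\in\mathcal C$ are
dense. Indeed, if $A\notin\mathcal C$, then since $2k<2d$ some color
$i$ occurs at most once on $A$. If it occurs once, just add $A$ to
$\mathcal C$. If it does not occur, first give the color $i$ to a
point $x\in A\setminus\dom g$ lying in no member of
$\mathcal H\setminus\{A\}$. Every other set containing $x$ then has at
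most $k+1\le2k$ colored points.

To verify the countable chain condition, consider conditions
$(g_\alpha,\mathcal C_\alpha)$, for $\alpha<\omega_1$, with associated
families $\mathcal H_\alpha$. We may assume that the sets
$\dom g_\alpha$ form a $\Delta$-system with a root $D$ on which the
$g_\alpha$ agree, and that the $\mathcal H_\alpha$ form a
$\Delta$-system with root $\mathcal H^*$. We may also assume that
$$\dom g_\alpha\setminus D=\{x^i_\alpha:i<s\}\quad\mbox{and}\quad
\mathcal H_\alpha\setminus\mathcal H^*=\{A^j_\alpha:j<t\}$$
for fixed $s,t<\omega$, and that no $x^i_\alpha$ lies in the countable
set $\bigcup\mathcal H^*$.

There are $\alpha<\beta<\omega$ such that
$x^i_\alpha\notin A^j_\beta$ and $x^i_\beta\notin A^j_\alpha$ for all
$i$ and $j$. Otherwise Ramsey's theorem gives $i$, $j$ and an infinite
$W\subseteq\omega$ such that either $x^i_\alpha\in A^j_\beta$ for all
$\alpha<\beta$ in $W$, or $x^i_\beta\in A^j_\alpha$ for all
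$\alpha<\beta$ in $W$. In both cases two distinct members of
$\mathcal A$ would share $d$ points. For such a pair $\alpha,\beta$,
passing from $g_\alpha$ to $g_\alpha\cup g_\beta$ colors no new point
of any member of $\mathcal H_\alpha$, and likewise for $\beta$. A set
outside $\mathcal H_\alpha\cup\mathcal H_\beta$ has at most $k+k$
colored points. Thus
$(g_\alpha\cup g_\beta,\mathcal C_\alpha\cup\mathcal C_\beta)$ is a
common extension.

By $\MA(\lambda)$, some filter meets all the dense sets described
above. The union of its first coordinates is a weak conflict free
coloring of $\mathcal A$ in $d$ colors.
\end{proof}

For $m\ge2$ we have $w(m,d)\ge d+1$. Hence $\ccf(\omega_m,\omega,d)$
is at least $d+2$ under GCH and equals $d+1$ under $\MA(\omega_m)$, so
ZFC does not decide it. Equation (\ref{conjecture}) holds for these
parameters in both cases. We do not know whether it is a theorem of
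ZFC, nor whether Theorem \ref{successor} extends to singular $\kappa$.

\section{Families of finite sets}

A family is \emph{countably chromatic} if its points can be colored
with countably many colors so that no member is monochromatic. By the
results of \cite{egh} and \cite{hjss} quoted before Theorem
\ref{martin}, $\MA(\lambda)$ implies that a family of finite subsets
of $\lambda$, all of size greater than $k+k$, is countably chromatic
provided that any $k+1$ points lie in only finitely many members. As
reported in \cite[Section 2]{hjss}, where it is still listed as open,
Problem 2 of \cite{egh} asks whether ``finitely many'' can be replaced
by ``countably many''. It cannot, even for $k=1$.

\begin{theorem}\label{triples}
It is consistent with $\MA(\omega_2)$ that there is a family of
triples on $\omega_2$ which is not countably chromatic, although each
pair of points lies in only countably many triples.
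\end{theorem}

\begin{proof}
Force $\MA+2^\omega=\omega_3$ by a ccc forcing over a model of GCH.
The set $\mathcal F$ of ground model functions from $\omega_1$ to
$\omega_1$ has size $\omega_2$. By the ccc, every function from
$\omega_1$ to $\omega_1$ in the extension is bounded everywhere by a
member of $\mathcal F$. We work in the extension.

Fix injections $\pi_\gamma:\gamma\to\omega_1$ for $\gamma<\omega_2$.
List $\omega_2\times\mathcal F$ as
$\langle(\gamma_\delta,h_\delta):\delta<\omega_2\rangle$, allowing
repetitions, so that $\gamma_\delta\le\delta$. On the set
$\omega_2\times\omega_1$ take all triples
$$\{(\delta,i),(\delta,j),(\varepsilon,j)\}\quad\mbox{with}\quad
i<j,\quad\varepsilon<\gamma_\delta,\quad
\pi_{\gamma_\delta}(\varepsilon)\le h_\delta(j).$$
Any two of the three points, once their positions in this list are
specified, determine $\delta$ and $j$. Given $\delta$ and $j$, there
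are countably many choices for $i$ and $\varepsilon$. So each pair
lies in countably many triples.

Let $f:\omega_2\times\omega_1\to\omega$. Choose $\gamma<\omega_2$ such
that, for every $j<\omega_1$, each color occurring on
$\omega_2\times\{j\}$ occurs on $\gamma\times\{j\}$. Then choose
$h\in\mathcal F$ such that, for every $j$, each of these colors occurs
at some $(\varepsilon,j)$ with $\varepsilon<\gamma$ and
$\pi_\gamma(\varepsilon)\le h(j)$. Take $\delta$ with
$(\gamma_\delta,h_\delta)=(\gamma,h)$, and take $i<j$ with
$f(\delta,i)=f(\delta,j)$. By the choice of $h$, these two points lie
in a monochromatic triple of the family.
\end{proof}

Finally, for $k\ge2$ the equality $\ccf(\lambda,2k-1,k+1)=\lambda$ is
proved in \cite[Corollary 3.5]{hjss} except when $\lambda$ is the
successor of a singular cardinal, a case left open there. The
following example works for every infinite $\lambda$. For
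$\delta<\alpha<\beta<\lambda$ take the set
$$\{\delta,\alpha,\beta\}\cup
\{(\delta,\alpha,i),(\delta,\beta,i):i<k-2\}.$$
Two of these sets share at most two ordinals and at most $k-2$ other
points, so they form a $(\lambda,2k-1,k+1)$-system. Given a coloring
$f$ with $\rho<\lambda$ colors, choose an infinite monochromatic set
$Z\subseteq\lambda$ of size greater than $\rho$, and let
$\delta=\min Z$. There are $\alpha<\beta$ in $Z\setminus\{\delta\}$
with $f(\delta,\alpha,i)=f(\delta,\beta,i)$ for all $i<k-2$, and no
color occurs exactly once on the corresponding set.

\end{document}
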